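\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\Ball}{\mathscr{B}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\mk}[1]{\mathsf{mk}_{#1}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\Lq}{\mathsf{\Lambda}}
\newcommand{\Ld}{\mathsf{\Lambda}^{\ast}}
\newcommand{\Le}{\mathsf{\Lambda}^{\prime}}
\newcommand{\Ls}{\mathsf{\Lambda}^{\oplus}}
\newcommand{\Lf}{\mathsf{\Lambda}^{\flat}}
\newcommand{\Lqcms}{Leibniz quantum compact metric space}
\renewcommand{\leq}{\leqslant}
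\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Triangle Inequality and the Quantum Proximity]{The Triangle Inequality, the Quantum Proximity and the Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latr\'emoli\`ere proved the triangle inequality for the Gromov-Hausdorff propinquity by composing tunnels, an operation which does not preserve direct sums. We show that Rieffel's quantum proximity, which uses only direct sums, fails the triangle inequality, already for classical metric spaces with at most six points. We also show that direct sums suffice for the theory: a class of bridges can be composed, and it defines a complete metric which dominates the proximity and induces the topology of the propinquity. In particular, the proximity and the propinquity have the same convergent sequences. For Leibniz Lip-norms on direct sums, the triangle inequality fails as well, but a H\"older form of it holds. Finally, the quantum propinquity is equivalent to the dual propinquity, and is therefore complete.
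\end{abstract}

\maketitle

\section{Introduction}

Rieffel's quantum Gromov-Hausdorff distance \cite{Rieffel00} compares two compact quantum metric spaces by means of Lip-norms on their direct sum. In order to take products into account, Rieffel later required these Lip-norms to be strongly Leibniz, and called the resulting quantity the proximity \cite{Rieffel10}. The usual proof of the triangle inequality glues two Lip-norms and then passes to a quotient. Quotients need not preserve the Leibniz property \cite{Blackadar91}, and the triangle inequality for the proximity was left open. It is described as unlikely in \cite{Latremoliere16,Latremoliere15,Latremoliere17}, but we know of no earlier counterexample. As noted in the introduction of \cite{Latremoliere16}, it was not even clear that a sequence which converges for the proximity must be Cauchy.

Latr\'emoli\`ere found three ways around this difficulty. The quantum propinquity $\Lq$ of \cite{Latremoliere16} is defined by finite chains of bridges, called treks. The dual propinquity $\Ld$ of \cite{Latremoliere15} is defined by finite chains of tunnels. It is complete, and it was introduced because the completeness of $\Lq$ could not be established. In \cite{Latremoliere17}, which is the starting point of this paper, chains are removed altogether: two tunnels can be composed, and the infimum $\Le$ of the extents of tunnels is a complete metric with $\Ld\leq\Le\leq 2\Ld$. However, a composed tunnel contains the intermediate algebra, so it is not a direct sum of its two ends. For this reason the method applies neither to the proximity nor to the quantum propinquity.

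The purpose of this paper is to determine what remains of the theorem of \cite{Latremoliere17} when only bridges, or only direct sums, are allowed. Our main positive result is that a single bridge is enough. We call a bridge flat when its height is zero and its pivot is a contraction. Flat bridges can be composed, so the infimum $\Lf$ of their reaches satisfies the triangle inequality. We prove that $\Lf$ is a complete metric with the same topology as $\Le$. Since the proximity lies between $\Le$ and $\Lf$, every convergence result for the propinquity between compact C*-metric spaces holds for the proximity. The closest earlier construction is the unital nuclear distance of Kerr and Li \cite{Kerr09}, which Li compared with the proximity in \cite[Appendix A]{Li09}. It corresponds to bridges whose pivot is the unit, whereas our proof relies on pivots assembled from operators of finite rank. A separate and much shorter argument gives $\Lq\leq2\Le$, the converse of the known comparison, and with it the completeness of the quantum propinquity.

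The natural hope is then that the proximity is itself a metric. We prove that it is not. Our counterexample consists of three subsets of the plane, with six, six and five points, equipped with their ordinary Lipschitz seminorms.

The category used in \cite{Latremoliere17} imposes the Leibniz inequality only for Jordan and Lie products. It has its own version $\Ls$ of the proximity, for which we give a second counterexample. We also prove that:
\begin{equation*}
\Le\leq\Ls\leq 60\,r^{1/4}(\Le)^{3/4}
\end{equation*}
on spaces of radius at most $r$, with no assumption on the algebras. Thus $\Ls$ satisfies a uniform, weakened form of the triangle inequality. We do not decide whether $\Ls$, or the proximity, is bounded by a constant multiple of $\Le$. We do show that $\Lf$ is not.

We first recall tunnels and bridges, and compare the quantum and dual propinquities. We then study flat bridges. The last two sections contain the H\"older estimate and the counterexamples.

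\section{Tunnels and Bridges}

We work in the setting of \cite{Latremoliere17}.

\begin{definition}
A \emph{\Lqcms} is a unital C*-algebra $\A$ with a lower semi-continuous seminorm $\Lip_\A:\sa{\A}\to[0,\infty]$ on its self-adjoint part, such that:
\begin{enumerate}
\item $\Lip_\A$ is finite on a dense subspace and vanishes exactly on $\R1$,
\item $\mk{\Lip_\A}(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip_\A(a)\leq1\}$ metrizes the weak* topology of the state space $\St(\A)$,
\item $\Lip_\A(a\bullet b)\leq\|a\|\Lip_\A(b)+\|b\|\Lip_\A(a)$, where $a\bullet b$ stands for either of the products $\frac{1}{2}(ab+ba)$ and $\frac{1}{2i}(ab-ba)$.
\end{enumerate}
A seminorm satisfying (1) and (2) is a \emph{Lip-norm}. We often write $\A$ for $(\A,\Lip_\A)$.
\end{definition}

\begin{notation}
The unit ball of $\Lip_\A$ is $\Ball(\A)$. For a self-adjoint element $a$, we denote the extremes of its spectrum by $\max a$ and $\min a$, and we set $\osc(a)=\frac12(\max a-\min a)$. This is the distance from $a$ to $\R1$. We call $a$ \emph{centered} when $\|a\|=\osc(a)$. The \emph{radius} $r(\A)$ is the supremum of $\osc$ on $\Ball(\A)$.
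\end{notation}

By \cite[Theorem 1.9]{Rieffel98} and lower semi-continuity, $r(\A)$ is finite and closed bounded subsets of $\Ball(\A)$ are compact. In particular, $\A$ is separable.

\begin{definition}
A \emph{tunnel} $(\D,\Lip_\D,\pi_\A,\pi_\B)$ from $\A$ to $\B$ consists of a {\Lqcms} $\D$ and *-epimorphisms onto $\A$ and $\B$ for which the quotients of $\Lip_\D$ are $\Lip_\A$ and $\Lip_\B$. Its \emph{extent} is the larger of the Hausdorff distances, for $\mk{\Lip_\D}$, from $\St(\D)$ to $\pi_\A^\ast\St(\A)$ and to $\pi_\B^\ast\St(\B)$. The \emph{propinquity} $\Le(\A,\B)$ is the infimum of the extents of all tunnels from $\A$ to $\B$.
\end{definition}

By the main theorem of \cite{Latremoliere17}, $\Le$ is a complete metric up to isometric isomorphism, that is, up to *-isomorphisms which preserve the Lip-norms.

\begin{lemma}\label{tunnel-lemma}
Let $(\D,\Lip_\D,\pi_\A,\pi_\B)$ be a tunnel of extent at most $\chi$. Then $\pi_\A\Ball(\D)=\Ball(\A)$ and $\pi_\B\Ball(\D)=\Ball(\B)$. Moreover, if $\Lip_\D(d)<\infty$, then:
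\begin{equation*}
\|d\|\leq\|\pi_\A(d)\|+\chi\Lip_\D(d)\quad\text{and}\quad|\max\pi_\A(d)-\max\pi_\B(d)|\leq\chi\Lip_\D(d).
\end{equation*}
\end{lemma}

\begin{proof}
Evaluating $d$ on states, we see that $\max\pi_\A(d)$ and $\max\pi_\B(d)$ both lie between $\max d-\chi\Lip_\D(d)$ and $\max d$. Applied to $\pm d$, this gives both inequalities. An element of $\Ball(\A)$ has lifts $d_n$ with $\Lip_\D(d_n)\leq1+\frac1n$. These lifts are bounded by the first inequality, so a subsequence converges to a lift in $\Ball(\D)$. The same holds for $\B$.
\end{proof}

We now restrict the class of tunnels.

\begin{definition}
A tunnel is \emph{direct} when $\D=\A\oplus\B$ with its canonical surjections. The infimum of the extents of direct tunnels is denoted by $\Ls(\A,\B)$.
\end{definition}

By convexity, the extent of a direct tunnel is the Hausdorff distance between $\St(\A)$ and $\St(\B)$.

\begin{definition}[{\cite[Definitions 4.1 and 5.6]{Rieffel10}}]
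A \emph{C*-metric} on a unital C*-algebra $\A$ is a lower semi-continuous seminorm $\Lip:\A\to[0,\infty]$, invariant under the adjoint, which restricts to a Lip-norm on $\sa{\A}$ and is \emph{strongly Leibniz}:
\begin{equation*}
\Lip(ab)\leq\|a\|\Lip(b)+\|b\|\Lip(a)\quad\text{and}\quad\Lip(c^{-1})\leq\|c^{-1}\|^2\Lip(c)
\end{equation*}
for all $a,b\in\A$ and all invertible $c\in\A$. The pair $(\A,\Lip)$ is then a \emph{compact C*-metric space}. The \emph{proximity} $\prox(\A,\B)$ of two such spaces is the infimum of the extents of the direct tunnels whose Lip-norm is the restriction of a C*-metric on $\A\oplus\B$.
\end{definition}

We will use two results of Rieffel. First, the norm of a derivation into a normed bimodule is strongly Leibniz, and so is a maximum of strongly Leibniz seminorms \cite[Propositions 1.2 and 2.1]{Rieffel10}. To state the second, call a subset of $\Ball(\A)\times\Ball(\B)$ a \emph{correspondence} when it projects onto both factors. Let $\mathsf{N}$ be a continuous seminorm on $\sa{\A\oplus\B}$, with $\mathsf{N}(1,1)=0\neq\mathsf{N}(1,0)$, which is at most $1$ on some correspondence. Then:
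\begin{equation}\label{glue-eq}
\Lip(a,b)=\max\{\Lip_\A(a),\Lip_\B(b),\mathsf{N}(a,b)\}
\end{equation}
is a Lip-norm whose quotients are $\Lip_\A$ and $\Lip_\B$ \cite[Theorem 5.2]{Rieffel00}. It is clearly lower semi-continuous.

\begin{definition}[\cite{Latremoliere16}]
A \emph{bridge} $(\E,\omega,\rho_\A,\rho_\B)$ from $\A$ to $\B$ consists of a unital C*-algebra $\E$, unital *-monomorphisms from $\A$ and $\B$ into $\E$, and a \emph{pivot} $\omega\in\E$ such that:
\begin{equation*}
\St_1(\omega)=\{\theta\in\St(\E):\theta((1-\omega)^\ast(1-\omega))=\theta((1-\omega)(1-\omega)^\ast)=0\}
\end{equation*}
is not empty. Its \emph{height} is the larger of the Hausdorff distances from $\St(\A)$ to $\rho_\A^\ast\St_1(\omega)$ and from $\St(\B)$ to $\rho_\B^\ast\St_1(\omega)$. Its \emph{reach} is the Hausdorff distance in $\E$ between $\rho_\A(\Ball(\A))\omega$ and $\omega\rho_\B(\Ball(\B))$. Its \emph{length} is the larger of its height and its reach.

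The \emph{quantum propinquity} $\Lq(\A,\B)$ is the infimum of the total lengths of finite chains of bridges joining $\A$ to $\B$ through {\Lqcms s}.
\end{definition}

The passage from bridges to tunnels is due to Latr\'emoli\`ere \cite{Latremoliere16,Latremoliere15}. We recall it with the constants we need.

\begin{lemma}\label{bridge-lemma}
If there is a bridge from $\A$ to $\B$ with reach $\varrho$ and height $\varsigma$, then $\Ls(\A,\B)\leq\varrho+\varsigma$. If $\A$ and $\B$ are compact C*-metric spaces, then also $\prox(\A,\B)\leq\varrho+\varsigma$.
\end{lemma}

\begin{proof}
The map $\partial(a,b)=\rho_\A(a)\omega-\omega\rho_\B(b)$ is an inner derivation of $\A\oplus\B$ into the bimodule $\E$. Let $\varepsilon>\varrho$ and $\mathsf{N}(x)=\varepsilon^{-1}\max\{\|\partial(x)\|,\|\partial(x^\ast)\|\}$. Then Equation (\ref{glue-eq}) defines a direct tunnel, and it defines a C*-metric when $\Lip_\A$ and $\Lip_\B$ are C*-metrics.

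If $\theta\in\St_1(\omega)$, then $\theta(\partial(a,b))=\theta(\rho_\A(a))-\theta(\rho_\B(b))$ by the Cauchy-Schwarz inequality. Hence $\mk{\Lip}(\theta\circ\rho_\A,\theta\circ\rho_\B)\leq\varepsilon$, and the extent is at most $\varepsilon+\varsigma$.
\end{proof}

In the other direction, every tunnel splits into two bridges.

\begin{theorem}\label{equivalence-thm}
For all {\Lqcms s} $\A$ and $\B$:
\begin{equation*}
\tfrac12\Le(\A,\B)\leq\Lq(\A,\B)\leq2\Le(\A,\B).
\end{equation*}
In particular, the quantum propinquity is complete.
\end{theorem}

\begin{proof}
The first inequality follows from Lemma (\ref{bridge-lemma}) and the triangle inequality for $\Le$. For the second, let $(\D,\Lip_\D,\pi_\A,\pi_\B)$ be a tunnel of extent $\chi$. We define a bridge from $\A$ to $\D$ by:
\begin{equation*}
\E=\A\oplus(\A\otimes_{\min}\D),\quad\omega=(1,0),\quad\rho_\A(a)=(a,a\otimes1),\quad\rho_\D(d)=(\pi_\A(d),1\otimes d).
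\end{equation*}
Since $\|\rho_\A(a)\omega-\omega\rho_\D(d)\|=\|a-\pi_\A(d)\|$, its reach is zero by Lemma (\ref{tunnel-lemma}). The set $\St_1(\omega)$ consists of the states of the first summand. Its images are $\St(\A)$ and $\pi_\A^\ast\St(\A)$, so the height is at most $\chi$. In the same way, there is a bridge from $\D$ to $\B$ of length at most $\chi$. Thus $\Lq(\A,\B)\leq2\chi$.
\end{proof}

\section{Triangle Inequality for Flat Bridges}

Theorem (\ref{equivalence-thm}) still passes through an intermediate space. We now remove it.

\begin{definition}
A bridge is \emph{flat} when its height is zero and its pivot has norm one. We denote by $\Lf(\A,\B)$ the infimum of the reaches of flat bridges from $\A$ to $\B$.
\end{definition}

The bridge with $\E=\A\otimes_{\min}\B$ and $\omega=1$ is flat. Matching each element with a nearest scalar, we get:
\begin{equation}\label{radius-eq}
\Lf(\A,\B)\leq\max\{r(\A),r(\B)\}.
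\end{equation}

To compose flat bridges, we describe them one state at a time. The GNS triple of a state $\varphi$ is denoted by $(\pi_\varphi,H_\varphi,\xi_\varphi)$.

\begin{definition}
Let $\Rel$ be a correspondence from $\A$ to $\B$ and let $\varepsilon>0$. Two states $\varphi\in\St(\A)$ and $\psi\in\St(\B)$ are \emph{$\varepsilon$-linked} when there is a contraction $T:H_\psi\to H_\varphi$ with $T\xi_\psi=\xi_\varphi$ and:
\begin{equation*}
\|\pi_\varphi(a)T-T\pi_\psi(b)\|\leq\varepsilon\quad\text{for all }(a,b)\in\Rel.
\end{equation*}
We call $\Rel$ an \emph{$\varepsilon$-correspondence} when every state of either algebra is $\varepsilon$-linked to some state of the other.
\end{definition}

As $T$ is a contraction, we also have $T^\ast\xi_\varphi=\xi_\psi$. The definition is therefore symmetric.

\begin{proposition}\label{link-prop}
The number $\Lf(\A,\B)$ is the infimum of all $\varepsilon>0$ for which there exists an $\varepsilon$-correspondence from $\A$ to $\B$.
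\end{proposition}

\begin{proof}
Given a flat bridge of reach less than $\varepsilon$, let $\Rel$ be the set of pairs in $\Ball(\A)\times\Ball(\B)$ with $\|\rho_\A(a)\omega-\omega\rho_\B(b)\|\leq\varepsilon$. This is a correspondence. Let $\theta\in\St_1(\omega)$, and let $\varphi$ and $\psi$ be its restrictions to $\A$ and $\B$. We identify $H_\varphi$ and $H_\psi$ with the subspaces of $H_\theta$ generated by $\xi_\theta$ under $\A$ and $\B$. These subspaces reduce $\A$ and $\B$ respectively, and $\pi_\theta(\omega)\xi_\theta=\xi_\theta$. Hence the compression of $\pi_\theta(\omega)$ to a map $H_\psi\to H_\varphi$ is an $\varepsilon$-link. Since $\St_1(\omega)$ is compact and the height is zero, every state of $\A$ or $\B$ arises in this way.

Conversely, let $\Rel$ be an $\varepsilon$-correspondence. Fix faithful unital representations $\kappa_\A$ and $\kappa_\B$ on $\ell^2$. For each $\varepsilon$-linked pair $i=(\varphi,\psi)$, choose a link $T$ and a unitary $W:H_\varphi\oplus\ell^2\to H_\psi\oplus\ell^2$ with $W\xi_\varphi=\xi_\psi$. On $H_i=H_\varphi\oplus\ell^2$, we set:
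\begin{equation*}
\rho_\A^i=\pi_\varphi\oplus\kappa_\A,\qquad\rho_\B^i=W^\ast(\pi_\psi\oplus\kappa_\B)W,\qquad\omega_i=(T\oplus0)W.
\end{equation*}
Then $\|\rho^i_\A(a)\omega_i-\omega_i\rho^i_\B(b)\|\leq\varepsilon$ on $\Rel$. The vector $\xi_\varphi$ is fixed by $\omega_i$ and $\omega_i^\ast$, and its vector state restricts to $\varphi$ and $\psi$. The product of these data over all $i$ is a flat bridge of reach at most $\varepsilon$.
\end{proof}

We need to produce links from an arbitrary tunnel. The next lemma does so using only finitely many moments. Its proof uses the averaging of projections familiar from quasicentral approximate units \cite{Voiculescu76,Arveson77}.

\begin{lemma}\label{moment-lemma}
Let $m\geq1$ and $M,\varepsilon>0$. There exist an integer $k$ and $\delta>0$ with the following property. Let $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_m)$ be self-adjoint operators of norm at most $M$ on Hilbert spaces $H$ and $K$. Let $\xi\in H$ and $\eta\in K$ be unit vectors such that:
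\begin{equation*}
|\langle w(x)\xi,\xi\rangle-\langle w(y)\eta,\eta\rangle|\leq\delta
\end{equation*}
for all words $w$ of length at most $k$. Then there is a contraction $T:K\to H$ with $T\eta=\xi$ and $\|x_jT-Ty_j\|\leq\varepsilon$ for all $j$.
\end{lemma}

\begin{proof}
Suppose not, and let $(x^n,\xi_n,y^n,\eta_n)$ be a counterexample for $k=n$ and $\delta=\frac1n$. The pairs $(x^n,\xi_n)$ define states on the universal unital C*-algebra generated by $m$ self-adjoint elements of norm at most $M$. Pass to a weak* convergent subsequence. The GNS construction for the limit provides self-adjoint operators $z_j$ of norm at most $M$ and a unit vector $\zeta$. The moments of both $(x^n,\xi_n)$ and $(y^n,\eta_n)$ converge to those of $(z,\zeta)$.

Let $G_l$ be the span of the vectors $w(z)\zeta$ with $w$ of length at most $l$. Let $P_l$ be the projection onto $G_l$, and let $Q_l=P_l-P_{l-1}$, with $P_{-1}=0$. As $z_j$ is self-adjoint and $z_jG_l\subseteq G_{l+1}$, we have:
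\begin{equation*}
[P_l,z_j]=Q_lz_jQ_{l+1}-Q_{l+1}z_jQ_l.
\end{equation*}
Fix $N>2M/\varepsilon$ and set $e=\frac1N\sum_{l=0}^{N-1}P_l$. Then $0\leq e\leq P_{N-1}$ and $e\zeta=\zeta$. Since the projections $Q_l$ are mutually orthogonal, $\|[e,z_j]\|\leq2M/N<\varepsilon$.

Choose polynomials $p_1=1,p_2,\dots,p_s$ such that the vectors $p_i(z)\zeta$ form an orthonormal basis of $G_N$. The Gram matrix of the vectors $p_i(x^n)\xi_n$ tends to the identity. For large $n$, the Gram-Schmidt process thus gives partial isometries $U_n$ with initial space $G_N$, such that $U_n\zeta=\xi_n$ and $\|U_np_i(z)\zeta-p_i(x^n)\xi_n\|\to0$.

If $p$ has degree at most $N$, then $p(z)\zeta=\sum c_ip_i(z)\zeta$ for some scalars $c_i$. By convergence of moments, $\|(p-\sum c_ip_i)(x^n)\xi_n\|\to0$. Hence $\|U_np(z)\zeta-p(x^n)\xi_n\|\to0$. Since $G_{N-1}$ is finite dimensional, we deduce:
\begin{equation*}
\|(x^n_jU_n-U_nz_j)e\|\longrightarrow0.
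\end{equation*}
Construct $V_n$ from $(y^n,\eta_n)$ in the same manner, and let $T_n=U_neV_n^\ast$. This is a contraction with $T_n\eta_n=\xi_n$, and:
\begin{equation*}
x_j^nT_n-T_ny_j^n=(x_j^nU_n-U_nz_j)eV_n^\ast+U_n[z_j,e]V_n^\ast-U_n\bigl((y_j^nV_n-V_nz_j)e\bigr)^\ast.
\end{equation*}
For large $n$, this has norm less than $\varepsilon$ for every $j$, which is a contradiction.
\end{proof}

We can now establish our strengthening of the main theorem of \cite{Latremoliere17}.

\begin{theorem}\label{main-thm}
The function $\Lf$ is a complete metric, up to isometric isomorphism, on the class of {\Lqcms s}, and it induces the same topology as the propinquity. More precisely, for all {\Lqcms s} $\A$, $\B$ and $\CC$:
\begin{enumerate}
\item $\Lf(\A,\B)=\Lf(\B,\A)<\infty$,
\item $\Lf(\A,\CC)\leq\Lf(\A,\B)+\Lf(\B,\CC)$,
\item $\Le(\A,\B)\leq\Ls(\A,\B)\leq\Lf(\A,\B)$, and for compact C*-metric spaces, $\Ls(\A,\B)\leq\prox(\A,\B)\leq\Lf(\A,\B)$,
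\item $\Lf(\A,\B)=0$ if and only if $\A$ and $\B$ are isometrically isomorphic,
\item for every $\varepsilon>0$ there is $\chi>0$, depending only on $\A$ and $\varepsilon$, such that $\Le(\A,\B)<\chi$ implies $\Lf(\A,\B)\leq5\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) follows from Proposition (\ref{link-prop}) and Inequality (\ref{radius-eq}).

Let $\Rel_1$ be an $\varepsilon_1$-correspondence from $\A$ to $\B$, and let $\Rel_2$ be an $\varepsilon_2$-correspondence from $\B$ to $\CC$. Their composition as relations is a correspondence. A state $\varphi$ of $\A$ is linked by some $T_1$ to a state $\psi$ of $\B$, which is linked by some $T_2$ to a state $\theta$ of $\CC$. The contraction $T_1T_2$ maps $\xi_\theta$ to $\xi_\varphi$. For $(a,b)\in\Rel_1$ and $(b,c)\in\Rel_2$:
\begin{equation*}
\|\pi_\varphi(a)T_1T_2-T_1T_2\pi_\theta(c)\|\leq\|\pi_\varphi(a)T_1-T_1\pi_\psi(b)\|+\|\pi_\psi(b)T_2-T_2\pi_\theta(c)\|\leq\varepsilon_1+\varepsilon_2.
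\end{equation*}
The same argument applies when we start from a state of $\CC$. This proves Assertion (2).

Assertion (3) follows from the definitions and Lemma (\ref{bridge-lemma}). An isometric isomorphism gives a flat bridge with pivot $1$ and reach $0$. Conversely, $\Lf(\A,\B)=0$ implies $\Le(\A,\B)=0$. Thus Assertion (4) holds.

We turn to Assertion (5). By compactness, there are centered $a_1,\dots,a_m\in\Ball(\A)$ such that every element of $\Ball(\A)$ is within $\varepsilon$ of some $a_j+\lambda$ with $\lambda\in\R$. Let $M=r(\A)+1$, and let $k$ and $\delta$ be given by Lemma (\ref{moment-lemma}).

The product of two self-adjoint elements has their Jordan and Lie products as its real and imaginary parts. By induction, there is therefore a constant $C>0$, depending only on $k$ and $M$, with the following property. In any {\Lqcms} $\D$, a product of at most $k$ elements of $\Ball(\D)$ of norm at most $M$ has real and imaginary parts of Lip-norm at most $C$. We set $\chi=\min\{1,\varepsilon,\delta/(2C)\}$.

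Let $(\D,\Lip_\D,\pi_\A,\pi_\B)$ be a tunnel of extent at most $\chi$. By Lemma (\ref{tunnel-lemma}), the set:
\begin{equation*}
\Rel=\{(\pi_\A(d),\pi_\B(d)):d\in\Ball(\D)\}
\end{equation*}
is a correspondence, and each $a_j$ has a lift $d_j\in\Ball(\D)$, of norm at most $M$. Let $b_j=\pi_\B(d_j)$.

Every state of $\A$ or $\B$ belongs to a pair $(\varphi,\psi)$ with $\mk{\Lip_\D}(\varphi\circ\pi_\A,\psi\circ\pi_\B)\leq\chi$. For such a pair, and for any word $w$ of length at most $k$:
\begin{equation*}
|\varphi(w(a_1,\dots,a_m))-\psi(w(b_1,\dots,b_m))|\leq2C\chi\leq\delta.
\end{equation*}
Lemma (\ref{moment-lemma}) gives a contraction $T$ with $T\xi_\psi=\xi_\varphi$ and $\|\pi_\varphi(a_j)T-T\pi_\psi(b_j)\|\leq\varepsilon$ for all $j$.

Let $(a,b)\in\Rel$ be the image of $d\in\Ball(\D)$. Choose $j$ and $\lambda$ with $\|a-a_j-\lambda\|\leq\varepsilon$. By Lemma (\ref{tunnel-lemma}):
\begin{equation*}
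\|b-b_j-\lambda\|\leq\|d-d_j-\lambda\|\leq\varepsilon+2\chi\leq3\varepsilon.
\end{equation*}
Hence $\|\pi_\varphi(a)T-T\pi_\psi(b)\|\leq5\varepsilon$, and $\Rel$ is a $5\varepsilon$-correspondence. This proves Assertion (5).

Last, a Cauchy sequence for $\Lf$ is Cauchy for $\Le$ by Assertion (3). It converges for $\Le$ by \cite{Latremoliere17}, and therefore for $\Lf$ by Assertion (5).
\end{proof}

\begin{corollary}
On compact C*-metric spaces, the proximity and the propinquity have the same convergent sequences, with the same limits, and the same Cauchy sequences. In particular, a sequence which converges for the proximity is Cauchy for the proximity.
\end{corollary}

\begin{proof}
The proximity lies between $\Le$ and $\Lf$, which are complete metrics with the same topology on the class of {\Lqcms s}.
\end{proof}

Assertion (5) of Theorem (\ref{main-thm}) cannot be replaced by a linear estimate.

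\begin{example}\label{flat-ex}
Let $\D=C(\{0,\dots,n\})$ with $\Lip_\D(d)=\sum_{i=1}^n|d(i)-d(0)|$. Let $\A=C(\{1,\dots,n\})$ with the quotient seminorm $\Lip_\A(a)=\min_{\lambda\in\R}\|a-\lambda\|_{\ell^1}$. The minimum is attained at some $\lambda$ with $|\lambda|\leq\|a\|$, so the identity $ab-\lambda\mu=a(b-\mu)+\mu(a-\lambda)$ shows that $\Lip_\A$ is Leibniz. Both radii are at most $\frac12$. The point mass at $0$ is within $\frac1n$ of the uniform measure on $\{1,\dots,n\}$, so $\Le(\D,\A)\leq\frac1n$.

Consider an $\varepsilon$-correspondence. For $1\leq i\leq n$, let $a_i\in\A$ correspond to the indicator function $e_i\in\Ball(\D)$ of $i$. If $\psi$ is linked to the point mass at $j\in\{0,\dots,n\}$, then $\psi((a_i-e_i(j))^2)\leq\varepsilon^2$ for all $i$. So there is $l\in\{1,\dots,n\}$ with $\sum_i(a_i(l)-e_i(j))^2\leq n\varepsilon^2$. Two values of $j$ must share the same $l$, while the vectors $(e_i(j))_i$ are at Euclidean distance at least $1$ from each other. Hence $\Lf(\D,\A)\geq1/(2\sqrt n)$.
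\end{example}

\section{A Form of the Triangle Inequality for Direct Tunnels}

For general direct tunnels, we can prove a uniform estimate. By Example (\ref{flat-ex}), flat bridges cannot provide it. We need two lemmas.

\begin{lemma}\label{centered-lemma}
Let $\Lip$ be a Lip-norm. If $\Lip(x\bullet y)\leq\|x\|+\|y\|$ for both products and for all centered $x,y$ in the unit ball of $\Lip$, then $\Lip$ satisfies the Leibniz inequalities.
\end{lemma}

\begin{proof}
By homogeneity, the Leibniz inequalities hold for centered elements. If $x$ is centered, then $\|x+\lambda\|=\|x\|+|\lambda|$ for all $\lambda\in\R$. Adding scalars $\lambda$ and $\mu$ to $x$ and $y$ leaves their Lie product unchanged, and adds $\lambda y+\mu x+\lambda\mu$ to their Jordan product. The general case follows.
\end{proof}

The second lemma is a weighted form of Tsirelson's inequality \cite{Tsirelson80}. It was suggested by Rieffel's theorem that the distance to a unital C*-subalgebra is a Leibniz seminorm \cite{Rieffel11}.

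\begin{lemma}\label{product-lemma}
Let $x,y,x_0,y_0$ be elements of a C*-algebra and let $p,q>0$. If $\|x\|,\|y\|\leq1$, $\|x-x_0\|\leq p$ and $\|y-y_0\|\leq q$, then:
\begin{equation*}
\left\|xy-\frac{x_0y_0}{1+pq}\right\|\leq\frac{p+q}{\sqrt{1+pq}}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $x_0=x+pe$ and $y_0=y+qf$, where $e$ and $f$ are contractions. Then:
\begin{equation*}
(1+pq)xy-x_0y_0=qx(py-f)-pe(y+qf).
\end{equation*}
Apply this operator to a unit vector $\xi$ in a faithful representation. By the Cauchy-Schwarz inequality, the squared norm of the result is at most:
\begin{equation*}
(p+q)\left(q\|(py-f)\xi\|^2+p\|(y+qf)\xi\|^2\right).
\end{equation*}
The cross terms in the second factor cancel, so that factor is at most $(p+q)(1+pq)$.
\end{proof}

\begin{theorem}\label{holder-thm}
If $\A$ and $\B$ are {\Lqcms s} of radius at most $r$, then:
\begin{equation*}
\Ls(\A,\B)\leq60\,r^{1/4}\Le(\A,\B)^{3/4}.
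\end{equation*}
Consequently, for every {\Lqcms} $\CC$:
\begin{equation*}
\Ls(\A,\B)\leq60\,r^{1/4}\left(\Ls(\A,\CC)+\Ls(\CC,\B)\right)^{3/4}.
\end{equation*}
\end{theorem}

\begin{proof}
The second inequality follows from the first, since $\Le$ is a metric dominated by $\Ls$.

Let $\chi>0$, let $(\D,\Lip_\D,\pi_\A,\pi_\B)$ be a tunnel of extent at most $\chi$, and set $E=30\,r^{1/4}\chi^{3/4}$. We show that $\Ls(\A,\B)\leq2E$. By Inequality (\ref{radius-eq}), we may assume $0<E\leq r$. Then $\chi\leq r$, and so $30\chi\leq E$.

Let $\pi=(\pi_\A,\pi_\B)$ and $\beta=E/(12r)$. For $x\in\sa{\A\oplus\B}$, we define:
\begin{equation*}
\mathsf{M}(x)=\inf_{d\in\sa{\D}}\bigl(\|x-\pi(d)\|+2\chi\Lip_\D(d)\bigr),\qquad\mathsf{N}(x)=\frac{\mathsf{M}(x)+\beta\osc(x)}{E}.
\end{equation*}
These are continuous seminorms, and $\mathsf{M}\leq\osc$. Let $\Lip$ be given by Equation (\ref{glue-eq}).

If $\mk{\Lip_\D}(\varphi\circ\pi_\A,\psi\circ\pi_\B)\leq\chi$, then for all $(a,b)$:
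\begin{equation}\label{M-eq}
|\varphi(a)-\psi(b)|\leq2\mathsf{M}(a,b).
\end{equation}
In particular, $\mathsf{N}(1,0)\neq0$. If $d\in\Ball(\D)$, then $\mathsf{M}(\pi(d))\leq2\chi$ and $\osc(\pi(d))\leq r+\chi\leq 2r$, so $\mathsf{N}(\pi(d))\leq1$. Hence $\Lip$ is a lower semi-continuous Lip-norm with quotients $\Lip_\A$ and $\Lip_\B$. By Inequality (\ref{M-eq}), the Hausdorff distance between $\St(\A)$ and $\St(\B)$ is at most $2E$, and $\osc(x)\leq r+2E\leq3r$ whenever $\Lip(x)\leq1$. It remains to prove the Leibniz inequalities.

We first claim that, if $\Lip(x)\leq1$, then the infimum defining $\mathsf{M}(x)$ is attained at some $d$ with $\Lip_\D(d)\leq3$. Write $x=(a,b)$, choose lifts $d_a,d_b\in\Ball(\D)$ of $a$ and $b$, and let $d_\ast=\frac12(d_a+d_b)$. For any $d$, Lemma (\ref{tunnel-lemma}) bounds both $\|d_a-d\|$ and $\|d_b-d\|$ by $\|x-\pi(d)\|+\chi(1+\Lip_\D(d))$. Since $\|x-\pi(d_\ast)\|\leq\frac12\|d_a-d_b\|$, we get:
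\begin{equation*}
\|x-\pi(d_\ast)\|+2\chi\Lip_\D(d_\ast)\leq\|x-\pi(d)\|+\chi(3+\Lip_\D(d)).
\end{equation*}
So $d_\ast$ does better than any $d$ with $\Lip_\D(d)>3$. The claim follows by compactness and lower semi-continuity.

Now let $x$ and $y$ be centered elements of the unit ball of $\Lip$. Set $s=\|x\|$, $s'=\|y\|$, $g=\sqrt{ss'}$ and $z=x\bullet y$. The Leibniz inequalities hold for $\Lip_\A$ and $\Lip_\B$. By Lemma (\ref{centered-lemma}), it is thus enough to prove:
\begin{equation}\label{goal-eq}
\mathsf{M}(z)+\beta\osc(z)\leq E(s+s').
\end{equation}
If $g\leq E$, the left side is at most $2g^2\leq E(s+s')$. We assume from now on that $g>E$.

Let $d$ and $d'$ be given by our claim for $x$ and $y$, with Lip-norms $l,l'\leq3$. We set:
\begin{equation*}
\alpha=E-\beta s-2\chi l\quad\text{and}\quad\alpha'=E-\beta s'-2\chi l'.
\end{equation*}
As $\beta s,\beta s'\leq E/4$ and $6\chi\leq E/5$, both numbers lie in $[E/2,E]$. Since $\mathsf{N}(x)\leq1$, we have $\|x-\pi(d)\|\leq\alpha$, and therefore $\|d\|\leq s+\alpha+\chi l\leq s+E$. The corresponding bounds hold for $d'$.

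Let $u=\alpha\alpha'/g^2\leq1$ and $z_0=(d\bullet d')/(1+u)$. We apply Lemma (\ref{product-lemma}) to $x/s$ and $y/s'$, in both orders. Using $(1+u)^{-1/2}\leq1-u/4$ and $\alpha s'+\alpha's\geq Eg$, we obtain:
\begin{equation*}
\|z-\pi(z_0)\|\leq\frac{\alpha s'+\alpha's}{\sqrt{1+u}}\leq\alpha s'+\alpha's-\frac{E^3}{16g}.
\end{equation*}
The Leibniz inequality in $\D$ gives $2\chi\Lip_\D(z_0)\leq2\chi(sl'+s'l)+12\chi E$. As $\osc(z)\leq g^2$, these estimates add up to:
\begin{equation*}
\mathsf{M}(z)+\beta\osc(z)\leq E(s+s')+E\left(12\chi-\frac{g^2}{12r}-\frac{E^2}{16g}\right).
\end{equation*}
Finally, the inequality of arithmetic and geometric means gives:
\begin{equation*}
\frac{g^2}{12r}+\frac{E^2}{32g}+\frac{E^2}{32g}\geq3\left(\frac{E^4}{12288\,r}\right)^{1/3}\geq12\chi,
\end{equation*}
because $30^4\geq64\cdot12288$. This proves Inequality (\ref{goal-eq}).
\end{proof}

\section{Failure of the Triangle Inequality for the Proximity}

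We now show that neither $\prox$ nor $\Ls$ is a metric. These are infima over different classes of seminorms, so we need two examples.

In the first, we identify a finite metric space with its algebra of complex functions, equipped with the Lipschitz seminorm. The example rests on the fact that the inequality for inverses is most restrictive when the spectrum has a gap. The intermediate space places points inside such a gap.

\begin{notation}
We give $\R^2$ the $\ell^\infty$ metric $\mathsf{d}$, with coordinate functions $u_1$ and $u_2$, and we write $[s]=(s,s)$. For $R\in[398,400]$, let $T(R)$ consist of the four points $t_1^\pm=(\pm R,-20)$ and $t_2^\pm=(-20,\pm R)$. For $s\in[-1,1]$:
\begin{equation*}
\mathsf{d}(t_k^+,t_k^-)=2R,\qquad\mathsf{d}(t_1^-,t_2^-)=R-20,\qquad\mathsf{d}(t_k^\pm,[s])=R\mp s.
\end{equation*}
The three remaining distances in $T(R)$ equal $R+20$.
\end{notation}

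\begin{theorem}\label{prox-thm}
For all sufficiently small $\eta>0$, the metric spaces:
\begin{align*}
X&=T(398+\eta)\cup\{[-1],[1]\},\\
Y&=T(399)\cup\{[-\tfrac12],[\eta]\},\\
Z&=T(400)\cup\{[-1]\}
\end{align*}
satisfy $\prox(X,Y)\leq1-\eta$, $\prox(Y,Z)\leq1$ and $\prox(X,Z)>2-\eta$. Thus the proximity does not satisfy the triangle inequality.
\end{theorem}

\begin{proof}
\emph{The first inequality.} The sets $X$ and $Y$ are disjoint and at Hausdorff distance at most $1-\eta$. By McShane's extension theorem \cite{McShane34}, the Lipschitz seminorm of $X\cup Y$ has the required quotients. Hence $\prox(X,Y)\leq1-\eta$.

\medskip
\emph{The second inequality.} We name the points $h=[-\frac12]$ and $m=[\eta]$ of $Y$, and the points $q=[-1]$, $t_1=(400,-20)$ and $t_2=(-20,400)$ of $Z$. Let $\iota:Z\to Y$ send $q$ to $h$, and each point of $T(400)$ to the corresponding point of $T(399)$. This map is $1$-Lipschitz, it moves points by at most $1$, and its range is $Y\setminus\{m\}$.

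Let $\omega$ be the matrix with rows indexed by $J=\{h,t_1,t_2\}$, columns indexed by $I=\{m,q\}$, and entries:
\begin{equation*}
\omega_{hm}=-\omega_{hq}=1-2000\eta,\qquad\omega_{t_km}=1000\eta,\qquad\omega_{t_kq}=-999\eta.
\end{equation*}
For $w\in C(Y\cup Z)$, let $\mathsf{N}(w)$ be the norm of the commutator $\omega w-w\omega$ as an operator from $\ell^\infty(I)$ to $\ell^1(J)$. This seminorm comes from an inner derivation, so it is strongly Leibniz. It is invariant under the adjoint because $\omega$ is real. Explicitly:
\begin{equation*}
\mathsf{N}(w)=\max_{|\zeta|=1}\sum_{j\in J}|A_j+\zeta B_j|,
\end{equation*}
where $A_j=\omega_{jm}(w(m)-w(j))$ and $B_j=\omega_{jq}(w(q)-w(j))$. If $\psi$ is the probability measure $(1-2\eta)\delta_q+\eta\delta_{t_1}+\eta\delta_{t_2}$ on $Z$, then:
\begin{equation}\label{sum-eq}
\sum_{j\in J}(A_j+B_j)=w(m)-\psi(w).
\end{equation}
We define a C*-metric on $C(Y)\oplus C(Z)$ by:
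\begin{equation*}
\Lip(w)=\max\Bigl\{\mathrm{Lip}(w|_Y),\ \mathrm{Lip}(w|_Z),\ \max_{z\in Z}|w(z)-w(\iota(z))|,\ \mathsf{N}(w)\Bigr\}.
\end{equation*}
For $\mk{\Lip}$, each $z\in Z$ is within $1$ of $\iota(z)$, and $m$ is within $1$ of $\psi$ by Equation (\ref{sum-eq}). By convexity, the two state spaces are at Hausdorff distance at most $1$.

It remains to extend each real $1$-Lipschitz function on $Y$, or on $Z$, to some real $w$ with $\Lip(w)\leq1$. The extensions below have oscillation bounded by an absolute constant, and so they satisfy:
\begin{equation}\label{crude-eq}
\mathsf{N}(w)\leq|w(m)-w(h)|+|w(h)-w(q)|+O(\eta).
\end{equation}
Here and below, implied constants are absolute.

A real $1$-Lipschitz function $b$ on $Y$ is extended by $b\circ\iota$ on $Z$. Inequality (\ref{crude-eq}) gives $\mathsf{N}(w)\leq\frac12+O(\eta)$, so $\Lip(w)\leq1$.

Let $c$ be a real $1$-Lipschitz function on $Z$. We may assume that $c(q)=0$ and $c(t_1)+c(t_2)\geq0$. For $p\in\R^2$, let $w(p)$ be the median of the three numbers:
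\begin{equation*}
0,\qquad\max_{z\in Z}\bigl(c(z)-\mathsf{d}(z,p)\bigr),\qquad\min_{z\in Z}\bigl(c(z)+\mathsf{d}(z,p)\bigr).
\end{equation*}
Then $w$ is a $1$-Lipschitz extension of $c$ to the plane, so we only have to check that $\mathsf{N}(w)\leq1$.

Let $s\in[-1,1]$. For $z\in Z\setminus\{t_1,t_2\}$, we have $\mathsf{d}(z,[s])\geq\mathsf{d}(z,q)\geq|c(z)|$. Also $c(t_k)\geq-210$, since $\mathsf{d}(t_1,t_2)=420$. The third number above is therefore nonnegative at $[s]$, and:
\begin{equation*}
w([s])=\max\{0,s-s_0\},\quad\text{where }s_0=400-\max\{c(t_1),c(t_2)\}\geq-1.
\end{equation*}
If $s_0\geq-\frac34$, then Inequality (\ref{crude-eq}) gives $\mathsf{N}(w)\leq\frac34+O(\eta)\leq1$.

Suppose that $s_0<-\frac34$. For small $\eta$, we then have $A_h,B_h\geq\frac15$. For $j\in\{t_1,t_2\}$, both $A_j$ and $B_j$ are $O(\eta)$, while:
\begin{equation*}
A_j+B_j=\eta\,(1000\,w(m)-w(j))\geq(750-401)\eta.
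\end{equation*}
Thus all three sums $A_j+B_j$ are positive, and:
\begin{equation*}
\sum_{j\in J}\frac{A_jB_j}{A_j+B_j}\geq\frac1{10}-O(\eta)\geq0.
\end{equation*}
Let $|\zeta|=1$ and $\tau=1-\operatorname{Re}\zeta\geq0$. By concavity of the square root:
\begin{equation*}
|A_j+\zeta B_j|=\sqrt{(A_j+B_j)^2-2\tau A_jB_j}\leq A_j+B_j-\tau\frac{A_jB_j}{A_j+B_j}.
\end{equation*}
We sum over $j$ and use Equation (\ref{sum-eq}). One of the values $c(t_k)$ exceeds $400$, so the other exceeds $-20$, and we get:
\begin{equation*}
\mathsf{N}(w)\leq w(m)-\eta\,(c(t_1)+c(t_2))\leq1+\eta-380\eta<1.
\end{equation*}
This proves that $\prox(Y,Z)\leq1$.

\medskip
\emph{The third inequality.} Let $R=398+\eta$ and $0<\delta\leq\eta$. Suppose that a C*-metric $\Lip$ on $C(X)\oplus C(Z)$ defines a direct tunnel of extent at most $2-\eta+\delta$. For $k\in\{1,2\}$, choose a real lift $v_k=(a_k,u_k|_Z)$ with $\Lip(v_k)\leq1$. Then $a_k$ is $1$-Lipschitz on $X$, and Lemma (\ref{tunnel-lemma}) gives:
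\begin{equation*}
\max a_k\geq R-\delta\quad\text{and}\quad\min a_k\leq-R+\delta.
\end{equation*}
The only pairs in $X$ at distance at least $2R-2\delta$ are $\{t_1^+,t_1^-\}$ and $\{t_2^+,t_2^-\}$. So $a_k$ attains its two extremes on one of these pairs, and $|a_k|\geq398$ there.

On $Z$, we have $u_1\pm2u_2\leq780$. By Lemma (\ref{tunnel-lemma}), $a_1+2|a_2|\leq786$ on $X$. Likewise $a_2+2|a_1|\leq786$. Hence $a_1\leq-10$ on the pair where $a_2$ attains its extremes, and conversely. In particular, $a_1$ and $a_2$ attain their extremes on different pairs.

Let $\{t_j^+,t_j^-\}$ be the pair for $a_k$. If the maximum were attained at $t_j^-$, we would have $a_k(t_{3-j}^-)\geq398-(R-20)>0$, which we have just excluded. So the maximum is attained at $t_j^+$ and the minimum at $t_j^-$. The Lipschitz condition now gives $|a_k([s])-s|\leq\delta$ for $s=\pm1$. Altogether, $|v_k|\geq1-\delta$ on both $X$ and $Z$.

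Consider the function:
\begin{equation*}
\phi(s)=\frac{401s}{s^2+400}=401\operatorname{Re}\frac1{s-20i},
\end{equation*}
and let $w=\frac12(\phi(v_1)+\phi(v_2))$. The strong Leibniz inequality and the invariance of $\Lip$ under the adjoint give:
\begin{equation*}
\Lip(w)\leq\frac{401}{400+(1-\delta)^2}.
\end{equation*}
The function $\phi$ is odd and increasing on $[0,20]$, with $\phi(1)=\phi(400)=1$ and $\phi(20)>3$. Hence $w\leq-1$ on $Z$, while $w([1])\geq\phi(1-\delta)$. By Lemma (\ref{tunnel-lemma}):
\begin{equation*}
1+\phi(1-\delta)\leq(2-\eta+\delta)\frac{401}{400+(1-\delta)^2}.
\end{equation*}
As $\delta\to0$, the left side tends to $2$ and the right side to $2-\eta$. So no such tunnel exists when $\delta$ is small, and $\prox(X,Z)>2-\eta$.
\end{proof}

Inverses are not available for $\Ls$, and our second example uses a square instead. It also shows that, in the main theorem of \cite{Latremoliere17}, the hypothesis that the class of tunnels be closed under compositions cannot be dropped.

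\begin{theorem}\label{direct-thm}
There exist commutative {\Lqcms s} $\A$, $\B$ and $\CC$, of dimensions $3$, $4$ and $2$, such that:
\begin{equation*}
\Ls(\A,\B)\leq46,\qquad\Ls(\B,\CC)\leq3,\qquad\Ls(\A,\CC)\geq49.5.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\A$, $\B$ and $\CC$ be the algebras of functions on $\{p_-,p_0,p_+\}$, on $\{q_\pm,s_\pm\}$ and on $\{e_\pm\}$. All functions in this proof are real. We denote by $g$ the following function, as well as its restrictions:
\begin{equation*}
g(p_0)=0,\quad g(p_\pm)=\pm57,\quad g(q_\pm)=\pm97,\quad g(e_\pm)=\pm100,\quad g(s_\pm)=\pm103.
\end{equation*}
For a function $x$ and for $z\in\{p,q\}$, we set:
\begin{equation*}
m_z(x)=\frac{x(z_+)+x(z_-)}2,\quad\alpha_z(x)=\frac{x(z_+)-x(z_-)}2,\quad\beta_z(x)=m_z(x)-x(p_0).
\end{equation*}
If we drop the index $z$ and use primes for a second function $x'$, then $|m|+|\alpha|\leq\|x\|$, and:
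\begin{equation}\label{product-eq}
\alpha(xx')=m\alpha'+m'\alpha,\qquad\beta(xx')=m\beta'+x'(p_0)\beta+\alpha\alpha'.
\end{equation}

\emph{The spaces.} Let $\Lip_\CC(c)=|c(e_+)-c(e_-)|/200$ and $\Lip_\A=(|\alpha_p|+2|\beta_p|)/57$. The latter is Leibniz, because Equation (\ref{product-eq}) gives:
\begin{equation*}
|\alpha(xx')|+2|\beta(xx')|\leq(|m|+|\alpha|)(|\alpha'|+2|\beta'|)+|\alpha|(|m'|+|\alpha'|)+2|\beta||x'(p_0)|.
\end{equation*}
Let $V$ be the set of $b\in\sa{\B}$ with $|b(q_\pm)-b(s_\pm)|\leq6$ and $|\alpha_q(b)|\leq23$. Let $\Lip_\B$ be the Lip-norm whose unit ball is the convex hull of $V$ and $\pm g+\R1$. If $b\in\Ball(\B)$ is centered, then $|m_q(b)|\leq3$. By Equation (\ref{product-eq}), $bb'\in(\|b\|+\|b'\|)V$ for all centered $b,b'\in\Ball(\B)$. So $\Lip_\B$ is Leibniz by Lemma (\ref{centered-lemma}).

\medskip
\emph{From $\B$ to $\CC$.} In Equation (\ref{glue-eq}), let $\mathsf{N}(b,c)$ be one third of the largest of the four numbers $|b(q_\pm)-c(e_\pm)|$ and $|b(s_\pm)-c(e_\pm)|$. This seminorm is Leibniz. We match $b\in\Ball(\B)$ with the function $c(e_\pm)=\frac12(b(q_\pm)+b(s_\pm))$. An element of $\Ball(\CC)$ has the form $\lambda+\theta g$ with $|\theta|\leq1$, and we match it with $\lambda+\theta g\in\Ball(\B)$. We obtain a direct tunnel of extent at most $3$.

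\medskip
\emph{From $\A$ to $\B$.} Let $U_0$ be the set of $x=(a,b)\in\Ball(\A)\times V$ with:
\begin{equation}\label{U-eq}
|a(p_\pm)-b(q_\pm)|\leq46,\qquad|a(p_\pm)-b(s_\pm)|\leq46,\qquad|\beta_q(x)|\leq46.
\end{equation}
Let $U$ be the convex hull of $U_0$ and $\pm g+\R1$. It is the unit ball of a Lip-norm on $\A\oplus\B$.

Modulo scalars, $\Ball(\A)$ is the convex hull of $\pm g$ and $\pm\frac{57}2\mathbf{1}_{p_0}$. We have $(\frac{57}2\mathbf{1}_{p_0},0)\in U_0$, and $(m_q(b)1,b)\in U_0$ for all $b\in V$. So $U$ is a correspondence. Inequalities (\ref{U-eq}) hold on all of $U$, so the state spaces are at Hausdorff distance at most $46$.

We check the Leibniz inequality, dropping the index $q$. Let $x\in U$ be centered. Its values include $m\pm\alpha$ and lie within $|\alpha|+46$ of $m$. Hence $|m|\leq23$. Let $\mu=\frac12|m+x(p_0)|$. We claim that:
\begin{equation}\label{key-eq}
46\mu+\tfrac12\alpha^2\leq46\|x\|.
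\end{equation}
If $|\alpha|\leq46$, this follows from $\mu\leq\|x\|-\frac12|\alpha|$.

Otherwise, after a change of sign, $x=\lambda+(1-t)g+tx_0$ with $\lambda\in\R$, $x_0\in U_0$ and $t\in[0,1]$. Then $46<\alpha\leq97-74t$. Since $|\beta|\leq46t$, we have $\mu\leq|m|+23t$. Evaluating $x$ at $s_+$ if $m\geq0$, and at $s_-$ if $m<0$, we find $\|x\|\geq|m|+\alpha+6-12t$. It therefore suffices to show that $\alpha^2\leq92(\alpha+6-35t)$. As $35t\leq\frac12(97-\alpha)$, this follows from $\alpha^2\leq138\alpha-3910$. The last inequality holds at $\alpha=46$ and at $\alpha=97$, hence between them. This proves our claim.

Let $x,x'\in U$ be centered. By Equation (\ref{product-eq}), $|\alpha(xx')|\leq23(\|x\|+\|x'\|)$. We average the formula for $\beta(xx')$ with the one obtained by exchanging $x$ and $x'$, and we use Inequality (\ref{key-eq}):
\begin{equation*}
|\beta(xx')|\leq46\mu+46\mu'+\tfrac12(\alpha^2+\alpha'^2)\leq46(\|x\|+\|x'\|).
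\end{equation*}
Each of the other conditions defining $U_0$ is a bound on a Leibniz seminorm, and holds throughout $U$. Thus $xx'\in(\|x\|+\|x'\|)U_0$. By Lemma (\ref{centered-lemma}), $U$ defines a direct tunnel.

\medskip
\emph{From $\A$ to $\CC$.} Suppose that a direct tunnel, with Lip-norm $\Lip$, has extent at most $49.5$. Let $x=(a,g)$ be a lift of $g\in\Ball(\CC)$ with $\Lip(x)\leq1$. Then $\max a\geq50.5$ and $\min a\leq-50.5$. Since $|a(p_0)-a(p_\pm)|\leq57$, these extremes are attained on $\{p_-,p_+\}$. Hence $|m_p(a)|\leq|\alpha_p(a)|-50.5$.

It follows that $|a(p_0)|\leq6.5$ and $\|x\|=100$. So $\Lip(x^2)\leq200$. The function $x^2$ equals $10000$ on $\{e_\pm\}$ and is less than $43$ at $p_0$. Lemma (\ref{tunnel-lemma}), applied to $-x^2$, gives $9957\leq200\cdot49.5=9900$. This contradiction completes the proof.
\end{proof}

\end{document}
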